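\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

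\begin{document}

\title[Path continuity for the stochastic Cauchy problem]
{Type, cotype and path continuity for the stochastic Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate a strongly continuous semigroup on a Banach space $E$ and let
$W$ be an $E$-valued Brownian motion. We prove that the solution of
$dU=AU\,dt+dW$, whenever it exists, has a continuous modification if $E$ has
nontrivial type, has cotype $2$, or is a Banach lattice with finite cotype. On
the other hand, we construct solutions with almost surely unbounded paths,
driven by a real Brownian motion, in a space with cotype $q$ for all $q>2$, and
in every space with a basis which fails finite cotype. Thus existence implies
continuity in all spaces with type $p$ and cotype $q$ if and only if $p>1$ or
$q=2$.

\bigskip

\noindent{\bf Subject classifications:} Primary: 60H15, 47D06, Secondary:
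46B09, 60G15, 60G17, 42A61\\[1ex]
\noindent{\bf Key words:} stochastic Cauchy problem, path continuity, type and
cotype, $K$-convexity, random Fourier series
\end{abstract}

\maketitle

\section{Introduction}

A classical result asserts that a linear evolution equation in a Hilbert space,
driven by a Brownian motion with values in that space, has a solution with
continuous paths, whatever the underlying semigroup. This can be proved by the
factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ}, and it
remains true in Banach spaces with type $2$; see Millet and Smole\'nski
\cite{MS}. Here we determine what happens for all other values of type and
cotype.

Let $E$ be a separable real Banach space and let $A$ generate a strongly
continuous semigroup $(S(t))_{t\ge0}$ on $E$. Every $E$-valued Brownian motion
can be written as $BW_H$, where $W_H$ is a cylindrical Brownian motion over a
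separable Hilbert space $H$ and $B$ belongs to the space $\ga(H,E)$ of
$\ga$-radonifying operators. For such $B$ we consider the problem
\[
{\rm(SCP)}\qquad
\left\{\begin{array}{lcl}
dU(t)&=&AU(t)\,dt+B\,dW_H(t),\qquad t\ge0,\\
U(0)&=&0.
\end{array}\right.
\]
By \cite{BN,NW}, a weak solution exists if and only if $S(\cdot)B$ belongs to
$\ga(0,1;H,E)$, i.e., defines a $\ga$-radonifying operator from $L^2(0,1;H)$ to
$E$. It is then given by
\[
U(t)=\int_0^tS(t-s)B\,dW_H(s),
\]
and $\EE\|U(1)\|^2=\|S(\cdot)B\|^2_{\ga(0,1;H,E)}$. If $E$ does not have type
$2$ there may be no solution, even for $H=\RR$. We shall say that $E$ has
\emph{automatic continuity} if, for all $A$, $H$ and $B\in\ga(H,E)$, the
solution has a continuous modification whenever it exists.

Whether existence implies continuity is an old problem; an account is given in
\cite[Remarks 2.7 and 2.8]{AN}. The answer is affirmative if $S$ is analytic,
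if $S$ is a group (cf.\ \cite{DN}), or if the associated Ornstein--Uhlenbeck
semigroup is analytic \cite{AN}. Discontinuous stochastic convolutions are
known for unbounded $B$ \cite{IMMTZ} and for random integrands \cite{VW}. For
(SCP) with a general semigroup we are aware of no published positive result
beyond type $2$, and of no published counterexample.

\begin{theorem}\label{thm:pos}
Suppose that $E$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $E$ has type $p$ for some $p>1$;
\item[(b)] $E$ is isomorphic to a subspace of a Banach lattice with finite
cotype;
\item[(c)] $E$ has cotype $2$.
\end{enumerate}
Then $E$ has automatic continuity, and every solution satisfies
\begin{equation}\label{eq:max}
\EE\sup_{0\le t\le1}\|U(t)\|\le
C\bigl(\|B\|_{\ga(H,E)}+\|S(\cdot)B\|_{\ga(0,1;H,E)}\bigr),
\end{equation}
where $C$ depends only on $E$ and $\sup_{0\le t\le1}\|S(t)\|$.
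\end{theorem}

In particular, all UMD spaces have automatic continuity. Each of the three
conditions implies finite cotype, but finite cotype alone is not enough.

\begin{theorem}\label{thm:neg}
In each of the following cases there are a semigroup on $E$ and an $x\in E$
such that the problem $dU=AU\,dt+x\,d\beta$, with $\beta$ a real Brownian
motion, has a solution, every modification of which is almost surely unbounded
on $[0,1]$:
\begin{enumerate}
\item[(a)] $E$ is a certain Banach space which has cotype $q$ for all $q>2$;
\item[(b)] $E$ is any Banach space with a Schauder basis which does not have
finite cotype, for instance $c_0$ or $C[0,1]$.
\end{enumerate}
\end{theorem}

Taken together, the two theorems give:

\begin{corollary}
Let $1\le p\le2\le q\le\infty$. All separable Banach spaces with type $p$ and
cotype $q$ have automatic continuity if and only if $p>1$ or $q=2$. A space with
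an unconditional basis has automatic continuity if and only if it has finite
cotype.
\end{corollary}

The main step towards Theorem~\ref{thm:pos} is
Proposition~\ref{prop:key}, an interpolation inequality for the random Fourier
series associated with a matrix coefficient of a representation of the circle.
For type, cotype, $K$-convexity and $\ga$-radonifying operators our reference is
\cite{HNVW}, and for Gaussian processes we use \cite{LT,Tal}.

\section{$K$-convexity and random Fourier series}\label{sec:2}

The letters $c,C$ denote positive constants which may change from line to line,
and $|\cdot|$ denotes a Hilbert norm. The expected supremum of a process is
understood as the supremum of the expected maxima over finite sets.

For $f\in L^2(\RR^n,\ga;X)$, where $\ga$ is the standard Gaussian measure with
coordinate functions $\ga_i$, we put
\[
Qf=\sum_{i=1}^n\ga_i\,\EE(\ga_if),\qquad
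P_\rho f(z)=\int f\bigl(\rho z+\sqrt{1-\rho^2}\,z'\bigr)\,d\ga(z').
\]
The space $X$ is \emph{$K$-convex} if $K(X):=\sup_n\|Q\|$ is finite. One has
$K(X^*)=K(X)$, and $K(X)$ is dominated by the Gaussian type $2$ constant of $X$.
By Pisier's theorem \cite{PisK}, $X$ is $K$-convex if and only if it has type
$p$ for some $p>1$. We write $C_q(X)$ for the Gaussian cotype $q$ constant,
which is finite if and only if $X$ has cotype $q$. In these definitions complex
spaces are regarded as real ones.

\begin{lemma}\label{lem:taylor}
Let $X$ be finite-dimensional. For $f\in L^2(\RR^n,\ga;X)$ and
$0\le\rho\le\frac13$,
\[
\|P_\rho f-\EE f-\rho Qf\|\le5K(X)^2\rho^2\|f\|.
\]
\end{lemma}

\begin{proof}
Let $h\in L^2(\RR^n,\ga;X^*)$ have norm one and put
$\psi(\rho)=\EE\ip{P_\rho f}{h}$. Let $\tilde f$ and $\tilde h$ be the functions
of $(z_1,z_2,z_3)$ obtained by evaluating $f$ and $h$ at $(z_1+z_2+z_3)/\sqrt3$.
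With superscripts indicating the variable,
\[
\psi\Bigl(\frac{\rho_1+\rho_2+\rho_3}{3}\Bigr)
=\EE\ip{P^{(1)}_{\rho_1}P^{(2)}_{\rho_2}P^{(3)}_{\rho_3}\tilde f}{\tilde h}.
\]
Differentiating in $\rho_1$ and $\rho_2$ at $0$ we get
$\psi''(\rho)=9\EE\ip{Q^{(1)}Q^{(2)}P^{(3)}_{3\rho}\tilde f}{\tilde h}$. Hence
$|\psi''|\le9K(X)^2\|f\|$ on $[0,\frac13]$, and Taylor's formula applies.
\end{proof}

The next lemma is due to Pisier \cite{PisQ}. As the dependence on the constants
matters to us, we give a proof.

\begin{lemma}\label{lem:quot}
If $X_0\ne\{0\}$ is a subspace of a finite-dimensional space $X$, then
$C_q(X/X_0)\le41K(X_0)^2C_q(X)$.
\end{lemma}

\begin{proof}
Given $z_1,\dots,z_n\in X/X_0$, choose an odd measurable lifting $f$ of
$\sum\ga_iz_i$ with the same norm. Then $Qf=\sum\ga_ix_i$, where $x_i$ lifts
$z_i$. The function $h=f-Qf$ takes values in $X_0$ and satisfies $\EE h=0$,
$Qh=0$ and $P_\rho h-\rho h=P_\rho f-\rho f$. For $\rho=1/(10K(X_0)^2)$,
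Lemma~\ref{lem:taylor} gives $\frac\rho2\|h\|\le2\|f\|$. Therefore
$\|Qf\|\le41K(X_0)^2\|f\|$, which implies the result.
\end{proof}

Let $2\le r<\infty$. We say that $X$ has \emph{property $(L_r)$} if there is a
constant $C$ such that, for every probability measure $\mu$ and all finite
sequences $\phi_k\in L^r(\mu)$ and $x_k\in X$,
\begin{equation}\label{eq:Lr}
\Bigl\|\sum_k\phi_kx_k\Bigr\|_{L^r(\mu;X)}\le
C\sup_{|\alpha|\le1}\Bigl\|\sum_k\alpha_k\phi_k\Bigr\|_{L^r(\mu)}
\Bigl\|\sum_k\ga_kx_k\Bigr\|_{L^2(\ga;X)}.
\end{equation}
If $X$ is complex, splitting into real and imaginary parts gives the same
estimate for complex $\phi_k$ and complex Gaussians.

\begin{example}\label{ex:Lr}
A Banach lattice with finite cotype is $r$-concave for some $2\le r<\infty$
\cite[Section 1.f]{LiTz}. If the supremum in \eqref{eq:Lr} equals one, the
left-hand side is therefore at most
\[
C\Bigl\|\Bigl(\int\Bigl|\sum_k\phi_kx_k\Bigr|^rd\mu\Bigr)^{1/r}\Bigr\|
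\le C\Bigl\|\Bigl(\sum_k|x_k|^2\Bigr)^{1/2}\Bigr\|
\le C\,\EE\Bigl\|\sum_k\ga_kx_k\Bigr\|,
\]
with $|\cdot|$ the lattice modulus. So the lattice and its subspaces have
$(L_r)$.

A space with cotype $2$ has $(L_2)$. Indeed, in such a space the norm of
$\sum\phi_kx_k$ in $L^2(\mu;X)$ is dominated by its norm in $\ga(L^2(\mu),X)$
\cite[Section 9.2]{HNVW}. The latter is bounded as in \eqref{eq:Lr} by the ideal
property, or equivalently by the estimate for Hilbert sequences in
\cite[Proposition 2.1]{HNV}.
\end{example}

\paragraph{Random Fourier series.}
Let $\TT=\RR/\ZZ$ and $e_n(t)=e^{2\pi int}$, and let $g_n$ be independent
standard complex Gaussian variables, $\EE|g_n|^2=1$. For a finitely supported
nonnegative sequence $a=(a_n)_{n\ge1}$ we write
\[
X_a(t)=\Re\sum_na_ng_ne_n(t),\qquad w(a)=\EE\sup_{t\in\TT}X_a(t).
\]
The functional $w$ is subadditive. Since $X_a$ has mean zero on $\TT$, we have
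$w(a)\ge\frac12\EE|X_a(0)|\ge c|a|$. We shall use Fernique's minoration
\cite[Chapter 13]{LT}: if $X$ is a real stationary centred Gaussian process on
$\TT$, continuous in $L^2$, and $N(\eps)$ denotes the covering number of $\TT$
for the pseudometric $\|X(s)-X(t)\|_2$, then
\begin{equation}\label{eq:fernique}
\int_0^\infty\sqrt{\log N(\eps)}\,d\eps\le C\,\EE\sup_{t\in\TT}X(t).
\end{equation}

The following lemma provides a randomized rule for choosing a point at which
$X_a$ is large. Its essential feature is (c): repeated use of the rule reveals
little about the Gaussian coefficients.

\begin{lemma}\label{lem:rule}
Let $I$ be a finite set of positive integers, let $a\in(0,\infty)^I$, and put
$g=(g_n)_{n\in I}$. There is a Markov kernel $z\mapsto\pi_z$ from $\CC^I$ to
$\TT$ with the following properties, in which $c$ and $C$ are universal.
\begin{enumerate}
\item[(a)] If $\tau$ has law $\pi_z$ and $u\in\TT$, then $\tau-u$ has law
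$\pi_{(z_ne_n(u))_n}$.
\item[(b)] If $\tau$ is drawn from $\pi_g$ and $m_n=\EE(g_ne_n(\tau))$, then
$\Re\sum_na_nm_n\ge c\,w(a)$.
\item[(c)] Let $0\le\rho\le1$ and
$g^{(i)}=\rho g+\sqrt{1-\rho^2}\,\tilde g^{(i)}$, $1\le i\le N$, where the
$\tilde g^{(i)}$ are independent copies of $g$. Let $\tau_i$ be drawn from
$\pi_{g^{(i)}}$, conditionally independently. Then
$Z=\EE(g\,|\,\tau_1,\dots,\tau_N)$ satisfies
\[
\sum_na_n\EE|Z_n|^2\le C\sqrt N\,w(a).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: frequency blocks.}
Put $d(t)=(\sum_na_n^2|1-e_n(t)|^2)^{1/2}$. For $j\ge0$ let $r_j$ be the least
radius for which $B_j=\{d\le r_j\}$ has measure at least $\exp(-4^j)$. For $j<0$
put $r_j=2|a|$ and $B_j=\TT$. The $r_j$ decrease to $0$. If $j\ge0$ and
$\eps<r_j$, more than $\exp(4^j)$ translates of $\{d\le\eps\}$ are needed to
cover $\TT$. Hence by \eqref{eq:fernique},
\begin{equation}\label{eq:dudley}
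\sum_{j\in\ZZ}2^jr_j\le Cw(a).
\end{equation}
Let $\nu_j$ be the uniform distribution on $B_j$. It is symmetric, and
$2\sum_na_n^2(1-\hat\nu_j(n))\le r_j^2$. Let $\Lambda_j$ be the set of $n\in I$
for which $j$ is the least integer with $\hat\nu_j(n)\ge\frac12$. The sets
$\Lambda_j$, $j\ge0$, partition $I$, and $a^j:=a\one_{\Lambda_j}$ satisfies
\begin{equation}\label{eq:block}
|a^j|\le r_{j-1}.
\end{equation}

We use the following consequence of Jensen's inequality. If
$\EE e^{\la M(t)}\le e^{\la\mu+\la^2\sigma^2/2}$ and
$e^{\la\xi}\le e^D\int_\TT e^{\la M(t)}dt$ for all $t\in\TT$ and $\la>0$, then
$\EE\xi\le\mu+\sigma\sqrt{2D}$.

If $\alpha\ge0$ is supported in $\Lambda_j$, then
$X_\alpha=\nu_j*X_{\alpha/\hat\nu_j}$, and the density of $\nu_j$ is at most
$\exp(4^j)$. Taking $\xi=\sup X_\alpha$ and $M=X_{\alpha/\hat\nu_j}$ we obtain
\begin{equation}\label{eq:simple}
w(\alpha)\le2^{j+1}|\alpha|.
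\end{equation}
Next let $\ell\ge1$ be an integer, to be fixed below. Take $\xi=\sup X_{a^j}$ and
$M(t)=\sup_{t+B_{j-\ell}}X_{a^j}$. Then $M(t)=\xi$ on a translate of
$B_{j-\ell}$. By stationarity, Gaussian concentration and \eqref{eq:block},
\begin{equation}\label{eq:local}
w(a^j)\le\EE\sup_{B_{j-\ell}}X_{a^j}+2^{j-\ell}r_{j-1}.
\end{equation}

\emph{Step 2: the kernel.}
There is a residue class modulo $2\ell$ such that the set $J$ of its members $j$
with $\Lambda_j\ne\emptyset$ satisfies $\sum_{j\in J}w(a^j)\ge w(a)/(2\ell)$. For
$z\in\CC^{\Lambda_j}$ let $\phi_j(z)$ be a Borel measurable choice of a maximum
point of $\Re\sum_{n\in\Lambda_j}a_nz_ne_n$ on $B_{j-\ell}$.

Given $z\in\CC^I$, start at a uniformly distributed point $t_*\in\TT$ and run
through $J$ in increasing order. At stage $j$, if the current point is $t$, move
to
\[
t_j=t+\phi_j\bigl((z_ne_n(t))_{n\in\Lambda_j}\bigr)+v_j,
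\]
where $v_j$ has law $\nu_{j+\ell}$ and is independent of everything chosen
before. Let $\pi_z$ be the law of the final point $\tau$. If $z_n$ is replaced
by $z_ne_n(u)$ and $t_*$ by $t_*-u$, the increments are unchanged. This proves
(a).

\emph{Step 3: proof of {\rm(b)}.}
Take $z=g$ and let $G^j$ be the argument of $\phi_j$ at stage $j$. Conditionally
on the earlier stages it is a standard Gaussian vector. Hence $t_*$, the $G^j$
and the $v_j$ are independent. For $j\in J$ and $n\in\Lambda_j$ it follows that
$m_n=\mu_n\EE e_n(u_j)$, where
\[
\mu_n=\EE\bigl(G^j_ne_n(\phi_j(G^j))\bigr),\qquad
u_j=v_j+\sum_{i\in J,\,i>j}\bigl(\phi_i(G^i)+v_i\bigr).
\]
For all other $n$ we have $m_n=0$. By the definition of $\phi_j$,
\[
\Re\sum_{n\in\Lambda_j}a_n\mu_n=\EE\sup_{B_{j-\ell}}X_{a^j}.
\]
For $\alpha\ge0$ supported in $\Lambda_j$ we have
$\sum\alpha_n|\mu_n|\le w(\alpha)$, so \eqref{eq:simple} gives
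$|\mu\one_{\Lambda_j}|\le2^{j+1}$. Also $d(u_j)\le2\sum_{i\ge j+\ell}r_i$. By
the Cauchy--Schwarz inequality,
\[
\sum_{n\in\Lambda_j}a_n|\mu_n-m_n|\le2^{j+1}\EE d(u_j)
\le2^{j+2}\sum_{i\ge j+\ell}r_i.
\]
Summing over $j\in J$ and using \eqref{eq:local} and \eqref{eq:dudley}, we find
\[
\Re\sum_na_nm_n\ge\Bigl(\frac1{2\ell}-C2^{-\ell}\Bigr)w(a)
\]
with $C$ independent of $\ell$. A large universal choice of $\ell$ gives (b).

\emph{Step 4: proof of {\rm(c)}.}
Run the construction independently for each $g^{(i)}$, and let $\cG$ be the
$\sigma$-algebra generated by all points visited. By Jensen's inequality we may
replace $Z$ by $\EE(g\,|\,\cG)$. Then $Z_n=0$ unless $n\in\Lambda_j$ for some
$j\in J$.

Fix $j\in J$ and write $g_{[j]}$ and $Z_{[j]}$ for the restrictions to
$\Lambda_j$. Let $\mathbf s$ consist of the points visited before stage $j$, and
let $\mathbf t\in\TT^N$ consist of those reached at stage $j$. The later points
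are functions of $\mathbf t$ and of variables independent of
$(g_{[j]},\mathbf s,\mathbf t)$. Hence $Z_{[j]}=\zeta(\mathbf s,\mathbf t)$ for a
Borel function $\zeta$. Furthermore $\mathbf s$ is independent of $g_{[j]}$.
Because of the variables $v_j$, the conditional density of $\mathbf t$ given
$(g_{[j]},\mathbf s)$ is at most $e^D$, where $D=N4^{j+\ell}$. Since
$\EE\exp(2\Re(g_{[j]},z)-|z|^2)=1$ for all $z$, we obtain
\begin{align*}
\EE|Z_{[j]}|^2&=\EE\bigl(2\Re(g_{[j]},Z_{[j]})-|Z_{[j]}|^2\bigr)\\
&\le\log\Bigl(e^D\int_{\TT^N}\EE\exp\bigl(2\Re(g_{[j]},\zeta(\mathbf s,t))
-|\zeta(\mathbf s,t)|^2\bigr)\,dt\Bigr)=D.
\end{align*}
As $\EE|Z_n|^2\le1$, the Cauchy--Schwarz inequality and \eqref{eq:block} give
\[
\sum_{n\in\Lambda_j}a_n\EE|Z_n|^2\le r_{j-1}\sqrt N\,2^{j+\ell}.
\]
Now (c) follows from \eqref{eq:dudley}.
\end{proof}

By (a) and the rotation invariance of $g$, the point $\tau$ in (b) is uniformly
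distributed, and
\begin{equation}\label{eq:diag}
\EE(g_ne_k(\tau))=m_n\delta_{nk},\qquad n\in I,\ k\in\ZZ.
\end{equation}

\paragraph{Matrix coefficients.}
Let $V$ be a strongly continuous isometric representation of $\TT$ on a complex
Banach space $Y$. For $y\in Y$ put $y_n=\int_\TT e_{-n}(t)V(t)y\,dt$, so that
$V(t)y_n=e_n(t)y_n$. Let $\cH$ be a finite-dimensional complex Hilbert space, let
$F:\cH\to Y$ be linear, and put $F_nu=(Fu)_n$. With $\eta$ and $\eta_n$
independent standard complex Gaussian vectors in $\cH$, define
\[
b(F)^2=\EE\|F\eta\|^2,\qquad
\Gamma(F)^2=\sup_k\EE\Bigl\|\sum_{|n|\le k}F_n\eta_n\Bigr\|^2.
\]
These are the squared $\ga$-norms of $F$ and of its orbit $V(\cdot)F$.

\begin{proposition}\label{prop:key}
Suppose that $Y$ is $K$-convex or has $(L_r)$ for some $r$. Then there are
$\eps>0$ and $C$, depending only on $Y$, with the following property. Let
$\|y^*\|\le1$, let $I$ be a finite set of positive integers, and put
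$a_n=\|F_n^*y^*\|\one_I(n)$. Then
\[
w(a)\le C\bigl(\la\,b(F)+\la^{-\eps}\,\Gamma(F)\bigr),\qquad\la\ge1.
\]
\end{proposition}

The bound $w(a)\le\Gamma(F)$ holds in every Banach space, and the point is the
gain of the factor $\la^{-\eps}$. This is close in spirit to the cotype
dichotomy for Sidon sets of Bourgain and Milman \cite{BM}. In the $K$-convex
case we combine Lemma~\ref{lem:rule} with Maurey's empirical method \cite{PisM}.
In the other case we use a Gaussian version of the Riesz product technique from
the theory of Sidon sets (cf.\ \cite{MP}).

\begin{proof}
Write $b=b(F)$ and $\Gamma=\Gamma(F)$. Replacing $F$ by its Fej\'er means does
not increase these quantities. By passing to an invariant subspace we may
therefore assume that $Y$ is finite-dimensional. This does not increase $K(Y)$,
the type constants of $Y^*$, or the constant in \eqref{eq:Lr}. We may also
assume that $a_n>0$ on $I$. Let $\pi$, $\tau$ and $m$ be as in
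Lemma~\ref{lem:rule}. Note that
\begin{equation}\label{eq:eta}
\EE|\ip{F_n\eta}{y^*}|=\tfrac12\sqrt\pi\,a_n,\qquad n\in I.
\end{equation}

\emph{Case 1: $Y$ is $K$-convex.}
On $\CC^I=\RR^{2|I|}$ we have
$Qf=\sum_ng_n\EE(\bar g_nf)+\sum_n\bar g_n\EE(g_nf)$. Averaging over the
rotations $g\mapsto e^{i\theta}g$ shows that the first sum alone has norm at most
$K(Y)\|f\|$. We apply this to $f(g)=\EE(V(-\tau)y\,|\,g)$. By \eqref{eq:diag},
\[
\Bigl\|\sum_{n\in I}g_n\bar m_ny_n\Bigr\|_{L^2}\le K(Y)\|y\|.
\]
For unimodular scalars $\sigma_n$ we have
\[
\sum_{n\in I}\sigma_n|m_n|^2\ip{y_n}{y^*}
=\EE\Bigl\langle V(\tau)\sum_{n\in I}\sigma_ng_n\bar m_ny_n,\,y^*\Bigr\rangle.
\]
Hence $\sum|m_n|^2|\ip{y_n}{y^*}|\le K(Y)\|y\|$. Taking $y=F\eta$ and using
\eqref{eq:eta}, we obtain
\begin{equation}\label{eq:square}
\sum_na_n|m_n|^2\le Cb.
\end{equation}

Choose unit vectors $u_n\in\cH$ with $\ip{F_nu_n}{y^*}=a_n$, and define
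$R:\CC^I\to Y$ by $Rz=\sum z_nF_nu_n$. Then $\|Rg\|_{L^2}\le\Gamma$. Put
$\xi(t)=V(t)^*y^*$ and $h(z)=\int\xi\,d\pi_z$. Since
$\ip{Rz}{\xi(t)}=\sum a_nz_ne_n(t)$, it follows from \eqref{eq:diag} that
\begin{equation}\label{eq:Qh}
\ip{Rz}{\EE h}=0,\qquad \ip{Rz}{Qh(g)}=\sum_na_nm_nz_n\bar g_n.
\end{equation}

Let $0<\rho\le\frac13$, let $\tau_i$ and $Z$ be as in Lemma~\ref{lem:rule}(c),
and put $\xi_N=N^{-1}\sum_i\xi(\tau_i)$. Given $g$, the vectors $\xi(\tau_i)$ are
independent with mean $P_\rho h(g)$. The space $Y^*$ has type $p$ for some
$p>1$, so by symmetrization
\[
\|\xi_N-P_\rho h(g)\|_{L^2}\le CN^{-1/p'},\qquad \tfrac1p+\tfrac1{p'}=1.
\]
Together with Lemma~\ref{lem:taylor} this gives
\begin{equation}\label{eq:emp}
\|\xi_N-\EE h-\rho Qh(g)\|_{L^2}\le C(N^{-1/p'}+\rho^2).
\end{equation}
We pair this with $RZ$, whose $L^2$-norm is at most $\Gamma$. As $\xi_N$ is a
function of $\tau_1,\dots,\tau_N$,
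\[
\EE\ip{RZ}{\xi_N}=\EE\ip{Rg}{\xi_N}=\rho\sum_na_nm_n.
\]
By \eqref{eq:Qh}, $\EE\ip{RZ}{Qh(g)}=\sum a_nm_n\EE|Z_n|^2$. Since
$\EE|Z_n|^2\le1$, the modulus of this sum is at most
\[
\Bigl(\sum_na_n|m_n|^2\Bigr)^{1/2}\Bigl(\sum_na_n\EE|Z_n|^2\Bigr)^{1/2}
\le C\bigl(b\sqrt N\,w(a)\bigr)^{1/2},
\]
by \eqref{eq:square} and Lemma~\ref{lem:rule}(c). Thus \eqref{eq:emp} and
Lemma~\ref{lem:rule}(b) yield
\[
w(a)\le C\Gamma\bigl(\rho^{-1}N^{-1/p'}+\rho\bigr)
+C\bigl(b\sqrt N\,w(a)\bigr)^{1/2}.
\]
For $\rho=\frac13N^{-1/(2p')}$ this implies
$w(a)\le C(N^{-1/(2p')}\Gamma+\sqrt N\,b)$. It remains to take
$N=\lceil\la^2\rceil$.

\emph{Case 2: $Y$ has $(L_r)$.}
For $y\in Y$ put $\Gamma_y=\|\sum_{n\in\ZZ}g_ny_n\|_{L^2}$. For a sequence
$\kappa=(\kappa_n)_{n\in\ZZ}$ let $\|\kappa\|_{2\to s}$ denote its norm as a
Fourier multiplier from $L^2(\TT)$ to $L^s(\TT)$. This norm depends only on the
moduli $|\kappa_n|$. Since $\|\sum\kappa_ne_n(t)y_n\|$ does not depend on $t$,
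\eqref{eq:Lr} gives
\begin{equation}\label{eq:mult}
\sum_{n\in\ZZ}|\kappa_n\ip{y_n}{y^*}|\le C\|\kappa\|_{2\to r}\,\Gamma_y.
\end{equation}
From the identity $\sum\alpha_nm_ne_n(t)=\EE\sum\alpha_ng_ne_n(t+\tau)$ we get
$\|m\|_{2\to2r}\le\sqrt{2r}$. H\"older's inequality between $L^2$ and $L^{2r}$
then shows that
\begin{equation}\label{eq:small}
\|m\one_{\{|m|\le\delta\}}\|_{2\to r}\le C\delta^{1/(r-1)},\qquad0<\delta\le1.
\end{equation}

To deal with the large $m_n$, let $0<\rho\le(r-1)^{-1/2}$, let
$\sigma\in\CC^I$ have unimodular entries, and put
$g'=\rho\sigma g+\sqrt{1-\rho^2}\,\tilde g$, with $\tilde g$ an independent copy
of $g$. Draw $\tau$ and $\tau'$ from $\pi_g$ and $\pi_{g'}$, conditionally
independently. By Lemma~\ref{lem:rule}(a), $\tau'-\tau$ is independent of
$\tau$. Hence the multiplier $\kappa_n=\EE e_n(\tau'-\tau)$ acts as the operator
$\mathcal J^*D_\sigma P_\rho\mathcal J$, where
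\[
\mathcal Jf(z)=\int f\,d\pi_z,\qquad D_\sigma\phi(z)=\phi(\sigma z).
\]
The operators $\mathcal J$, $\mathcal J^*$ and $D_\sigma$ are contractive on all
$L^s$. By \eqref{eq:diag}, $\mathcal J^*D_\sigma Q\mathcal J$ is the multiplier
with entries $\bar\sigma_n|m_n|^2$ at $n\in I$, $\sigma_n|m_n|^2$ at $-n$, and
zero elsewhere. By hypercontractivity, $P_\rho-\EE-\rho Q$ has norm at most
$(r-1)\rho^2$ from $L^2$ to $L^r$. Since $\sum\kappa_ny_n=\EE V(\tau'-\tau)y$ has
norm at most $\|y\|$, \eqref{eq:mult} yields
\[
\Bigl|\ip{y_0}{y^*}+\rho\sum_{n\in I}|m_n|^2
\ip{\bar\sigma_ny_n+\sigma_ny_{-n}}{y^*}\Bigr|\le\|y\|+C\rho^2\Gamma_y.
\]
Replace $\sigma$ by $e^{i\theta}\sigma$, multiply by $e^{i\theta}$ and average
over $\theta$. Only the terms with $\bar\sigma_n$ remain, and a suitable choice
of $\sigma$ gives
\[
\sum_{n\in I}|m_n|^2|\ip{y_n}{y^*}|\le\rho^{-1}\|y\|+C\rho\,\Gamma_y.
\]
Taking $\rho=\delta^2(r-1)^{-1/2}$ and using \eqref{eq:mult} and
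\eqref{eq:small}, we arrive at
\[
\sum_{n\in I}|m_n\ip{y_n}{y^*}|\le
C\bigl(\delta^{-3}\|y\|+\delta^{1/(r-1)}\Gamma_y\bigr).
\]
We apply this to $y=F\eta$ and take expectations. The products of the $g_n$ with
the coordinates of $\eta$ are orthonormal, and the $L^2$- and $L^r$-norms are
equivalent on their span. Hence $\EE\Gamma_{F\eta}\le C\Gamma$ by
\eqref{eq:Lr}. By \eqref{eq:eta} and Lemma~\ref{lem:rule}(b) we conclude that
$w(a)\le C(\delta^{-3}b+\delta^{1/(r-1)}\Gamma)$, and we take
$\delta=\la^{-1/3}$.
\end{proof}

\section{Main results}

We first apply Proposition~\ref{prop:key} on each dyadic time scale to prove
Theorem~\ref{thm:pos}. After that we construct spaces with cotype $q$ in which
there is no gain of this kind, and assemble them to prove
Theorem~\ref{thm:neg}.

The reduction to real-valued processes rests on a theorem of Fernique
\cite{Fer}; see also \cite{Tal}. A criterion of this type was used in the
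analytic case in \cite{AN}. We recall the short argument.

\begin{lemma}\label{lem:fer}
Let $X$ be a stationary centred Gaussian process on a circle, with values in $E$
and continuous in $L^2(\Omega;E)$. Then, with a universal constant $C$,
\[
\EE\sup_t\|X(t)\|\le C\Bigl(\EE\|X(0)\|
+\sup_{\|x^*\|\le1}\EE\sup_t|\ip{X(t)}{x^*}|\Bigr).
\]
\end{lemma}

\begin{proof}
On the dual unit ball put $\delta(x^*,y^*)=\|\ip{X(0)}{x^*-y^*}\|_2$. The
majorizing measure theorem provides subsets $K_j$ of this ball, with at most
$2^{2^j}$ elements, such that
$\sup_{x^*}\sum_j2^{j/2}\delta(x^*,K_j)\le C\EE\|X(0)\|$.

Let $\eps_j(x^*)$ be the least radius for which the circle can be covered by
$2^{2^j}$ balls for the pseudometric $\|\ip{X(s)-X(t)}{x^*}\|_2$. By
\eqref{eq:fernique}, $\sum_j2^{j/2}\eps_j(x^*)\le C\EE\sup_t|\ip{X(t)}{x^*}|$. By
stationarity, $\eps_j(y^*)\le\eps_j(x^*)+2\delta(x^*,y^*)$.

Pair each $y^*\in K_j$ with the centres of an optimal covering for $y^*$. This
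gives at most $2^{2^{j+1}}$ pairs. In the canonical pseudometric of the process
$\ip{X(t)}{x^*}$, every $(x^*,t)$ lies within $3\delta(x^*,K_j)+\eps_j(x^*)$ of
one of them. The generic chaining bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Put $b=\|B\|_{\ga(H,E)}$, $\Gamma=\|S(\cdot)B\|_{\ga(0,1;H,E)}$ and
$M=\sup_{t\le1}\|S(t)\|$. In Steps 1--3 we prove \eqref{eq:max} for finite sets
of times. By approximation we may assume there that $H$ is finite-dimensional.

\emph{Step 1: reduction to a stationary process.}
Let $\Delta(s)=\min(s,1-s)_+$, and let $\varphi(s)=\min(1,2-s)_+$ for $s>0$ and
$\varphi(s)=0$ for $s\le0$. For $s>0$ we have $\Delta(s)=\min(2s,1)-\min(s,1)$,
so by telescoping
\begin{equation}\label{eq:tents}
\varphi(s)=2\Delta(s/2)+\sum_{j\ge0}\Delta(2^js).
\end{equation}
Take $W_H$ two-sided, identify $\RR/4\ZZ$ with $[-2,2)$, and define
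\[
X(t)=\int_{\RR/4\ZZ}\Phi(t-s)\,dW_H(s),
\]
where $\Phi$ is the $4$-periodic function equal to $\varphi(s)S(s)B$ on $(0,2)$
and to zero on $[-2,0]$. This process is stationary and $L^2$-continuous, and
$\EE\|X(0)\|\le(1+M)\Gamma$. On $[0,1]$ it is the sum of $U$ and an independent
centred process. Hence $\EE\sup_{[0,1]}\|U\|\le\EE\sup\|X\|$.

Fix $x^*$ with $\|x^*\|\le1$ and put $k_h(s)=\Delta(s/h)B^*S(s)^*x^*$ for
$h\in\{2,1,\frac12,\dots\}$. This kernel is supported in $[0,h]$ and satisfies
$|k_h|\le M^2b$. Let $Y_h$ be its stochastic convolution with $W_H$ on
$\RR/4\ZZ$. By Lemma~\ref{lem:fer} and \eqref{eq:tents} it suffices to prove
\begin{equation}\label{eq:goal}
\sum_h\EE\sup_t|Y_h(t)|\le C(b+\Gamma).
\end{equation}

\emph{Step 2: transference.}
We write $k_h$ as a matrix coefficient, by the usual device of transference
theory (cf.\ \cite{Haase}). Identify $\RR/2h\ZZ$ with $\TT$. Let
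$Y=L^2(\RR/2h\ZZ;E_\CC)$, with normalized measure, and let $V(t)f=f(\cdot+t)$.
Up to isometry $Y$ does not depend on $h$. It inherits condition (a), (b) or (c)
from $E$, so by Example~\ref{ex:Lr} and Pisier's theorem,
Proposition~\ref{prop:key} applies. Define $F:H_\CC\to Y$ and $y^*\in Y^*$ by
\[
(Fu)(s)=\one_{[0,h/2]}(s)S(s)Bu,\qquad
\ip{f}{y^*}=\frac1h\int_0^{h/2}\ip{S(v)f(-v)}{x^*}\,dv.
\]
Then $\|y^*\|\le CM$, and the semigroup law gives
\[
\ip{V(t)Fu}{y^*}=\Delta(t/h)\ip{S(t)Bu}{x^*},\qquad0\le t<2h.
\]
Thus $a_n:=\|F_n^*y^*\|$ is the norm of the $n$-th Fourier coefficient of $k_h$
on $\RR/2h\ZZ$. Clearly $b(F)\le Cb$. Moreover $(F_nu)(s)$ is a character times
the $n$-th Fourier coefficient of $Fu$. By Fubini's theorem and rotation
invariance, $\Gamma(F)$ is therefore the $\ga$-norm of
$\one_{[0,h/2]}S(\cdot)B$ with respect to the normalized measure. Hence
$\Gamma(F)\le Ch^{-1/2}\Gamma$.

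\emph{Step 3: summation over the scales.}
On any interval of length $h$, the process $Y_h$ has the same law as the
stochastic convolution of $k_h$ on $\RR/2h\ZZ$, that is, as
\[
\sqrt{2h}\,\Bigl(a_0\ga_0+2\Re\sum_{n\ge1}a_ng_ne_n(t/2h)\Bigr),
\]
with $\ga_0$ a real standard Gaussian variable and $a_0\le M^2b$. By
Proposition~\ref{prop:key}, the expected supremum of $|Y_h|$ over such an
interval is at most $C(\la\sqrt h\,b+\la^{-\eps}\Gamma)$. The circle $\RR/4\ZZ$
consists of $4/h$ such intervals, and $\EE Y_h(t)^2\le M^4b^2h$. Taking
$\la=(2/h)^{1/4}$ and using Gaussian concentration, we obtain
\[
\EE\sup_t|Y_h(t)|\le
C\bigl(h^{1/4}b+h^{\eps/4}\Gamma+b\sqrt{h\log(4/h)}\,\bigr).
\]
This proves \eqref{eq:goal}.

\emph{Step 4: continuity.}
For large $n$ let $B_n=n(n-A)^{-1}B$. Then $AB_n\in\ga(H,E)$, and the
corresponding solution has the continuous modification
\[
U_n(t)=B_nW_H(t)+\int_0^tS(t-s)AB_nW_H(s)\,ds.
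\]
The operators $n(n-A)^{-1}$ commute with $S$ and tend to the identity strongly.
Therefore $B_n\to B$ in $\ga(H,E)$ and $S(\cdot)B_n\to S(\cdot)B$ in
$\ga(0,1;H,E)$. By \eqref{eq:max}, $(U_n)$ is a Cauchy sequence in
$L^1(\Omega;C([0,1];E))$, and its limit is a modification of $U$. Finally,
$U(1+t)$ is the sum of $S(t)U(1)$ and a copy of $U(t)$, which extends the result
to $[0,\infty)$.
\end{proof}

We turn to the counterexamples. From now on $\beta$ is a two-sided real Brownian
motion. With a semigroup $S$ and a vector $x$ we associate the processes
\[
U(t)=\int_0^tS(t-s)x\,d\beta(s),\qquad
\bar U(t)=\int_{-\infty}^tS(t-s)x\,d\beta(s)=S(t)\bar U(0)+U(t),
\]
whenever they exist. The second one is stationary.

\begin{lemma}\label{lem:block}
There are universal constants $c,C>0$ with the following property. For all
$2<q\le4$ and $0<h\le\frac12$ there exist a finite-dimensional space $X$ with
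$C_q(X)\le C$, a continuous group of isometries $(O_t)_{t\in\RR}$ on $X$, vectors
$x\in X$ and $x^*\in X^*$ with $\|x\|\le2h$ and $\|x^*\|\le1$, and a finite set
$\cT\subseteq[0,h]$, such that for $S(t)=e^{-t/h}O_t$ we have
\[
\EE\|\bar U(0)\|^2\le C,\qquad\EE\max_{t\in\cT}\ip{\bar U(t)}{x^*}\ge c.
\]
\end{lemma}

The vector $x$ will be a truncated Wick exponential in a Gaussian $L^1$-space.
We modify the norm so that the higher chaoses of $\bar U(0)$ become negligible
while the cotype stays under control.

\begin{proof}
\emph{Step 1: the space.}
Regard $\CC^k$ as a real Hilbert space with inner product $(\cdot,\cdot)$,
equipped with the standard Gaussian measure. For a symmetric $d$-tensor $f$ let
$I_d(f)$ be the corresponding element of the $d$-th Wiener chaos. Put
$L=h^{-3/2}$. For a unit vector $v$, the function
\[
\omega\mapsto\exp\bigl(L(\omega,v)-L^2/2\bigr)
=\sum_{d\ge0}\frac{L^d}{d!}I_d(v^{\otimes d})
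\]
has $L^1$-norm one. Choose $D\ge2$, depending only on $L$, such that the sum
$p_v$ of the terms with $d\le D$ satisfies $\|p_v\|_1\le2$.

Let $\cP$ be the space of polynomials of degree at most $D$, and let $\cV$ be
the subspace of all $G=\sum_{d=2}^DI_d(f_d)$. For $1\le r<d$ let $f_d^{(r)}$
denote $f_d$, regarded as a matrix with $r$ row indices and $d-r$ column
indices. With $S_q$ the Schatten class, put
\[
\|G\|_\cV=\la\Bigl(\sum_{d=2}^D\sum_{r=1}^{d-1}
\|f_d^{(r)}\|_{S_q}^2\Bigr)^{1/2}.
\]
We claim that $\la\ge\sqrt D$ can be chosen, depending on $D$ but not on $k$, so
that
\begin{equation}\label{eq:clt}
\|G\|_2\le2\|G\|_1+\|G\|_\cV,\qquad G\in\cV.
\end{equation}
Otherwise there are $G_n$, in varying dimensions, with $\|G_n\|_2=1$ and
$\|G_n\|_1\le\frac12$, for which all $\|f^{(r)}_{d,n}\|_{S_4}$ tend to $0$. The
squares of these numbers are the norms of the contractions
$f_{d,n}\otimes_rf_{d,n}$. By the fourth moment theorem \cite{NP,PT}, a sequence
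of variance one in a fixed finite sum of chaoses of positive order, all of whose
contractions tend to zero, is asymptotically standard normal. Hence
$\|G_n\|_1\to\sqrt{2/\pi}>\frac12$, a contradiction.

Let $X$ be $\cP$ with the norm
\[
\|F\|_X=\inf\{\|F-G\|_1+\|G\|_\cV:\ G\in\cV\}.
\]
This is the quotient of $(\cP,\|\cdot\|_1)\oplus_1\cV$ by
$X_0=\{(G,-G):G\in\cV\}$. For $2\le q\le4$ the space $S_q$ has type $2$ and
cotype $q$ with universal constants \cite{TJ}, and $L^1$ has cotype $2$. By
\eqref{eq:clt}, $X_0$ is $2$-isomorphic to $\cV$ with the norm
$\|\cdot\|_2+\|\cdot\|_\cV$, and therefore $K(X_0)\le C$. Now
Lemma~\ref{lem:quot} gives $C_q(X)\le C$.

\emph{Step 2: the group and the vectors.}
Orthogonal transformations of $\CC^k$ act isometrically on $X$. Fix rationally
independent $\theta_1,\dots,\theta_k>0$. For $R>0$ let $O_t$ be the isometry
induced by $\operatorname{diag}(e^{iR\theta_lt})$. Put
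\[
v_t=k^{-1/2}(e^{iR\theta_lt})_{l=1}^k,\qquad x=h\,p_{v_0},\qquad
\ip{F}{x^*}=\int F(\omega)\sin(\omega,v_0)\,d\ga(\omega).
\]
Then $\|x\|_X\le2h$ and $O_tx=h\,p_{v_t}$. Gaussian integration by parts gives
\[
|\ip{I_d(f)}{x^*}|\le|(f,v_0^{\otimes d})|\le\|f^{(1)}\|_{S_q},\qquad d\ge2.
\]
Since $\la\ge\sqrt D$, it follows that $|\ip{G}{x^*}|\le\|G\|_\cV$ on $\cV$, and
hence $\|x^*\|\le1$. Also $\ip{1}{x^*}=0$ and
$\ip{I_1(z)}{x^*}=e^{-1/2}(z,v_0)$.

Write $\bar U(0)=G_0+G_1+G_2$, where $G_0$ is constant in $\omega$, $G_1$ lies in
the first chaos, and $G_2\in\cV$. Then $\EE\|G_0\|_X^2\le h^3/2$ and
\[
G_1=h^{-1/2}I_1(\zeta),\qquad
\zeta=\int_{-\infty}^0e^{s/h}v_{-s}\,d\beta(s),\qquad
\EE|\zeta_l|^2=\frac h{2k}.
\]
In particular $\EE\|G_1\|_X^2\le\frac12$.

\emph{Step 3: the higher chaoses.}
Put $\varrho(s)=\frac2he^{-2s/h}$. Up to a factor depending only on $h$ and $d$,
the matrix $f_d^{(r)}$ of $G_2$ has the law of
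\[
\Xi=\int_0^\infty\varrho(s)^{1/2}\,v_s^{\otimes r}\otimes v_s^{\otimes(d-r)}
\,d\beta(s).
\]
The positive matrices $\EE\,\Xi\Xi^*$ and $\EE\,\Xi^*\Xi$ have trace one, and
their squared Hilbert--Schmidt norms are at most
\[
\int_0^\infty\!\!\int_0^\infty\varrho(s)\varrho(t)(v_s,v_t)^2\,ds\,dt.
\]
As $(v_s,v_t)=k^{-1}\sum_l\cos(R\theta_l(s-t))$, this integral tends to $1/(2k)$
when $R\to\infty$. For large $R$ both matrices thus have operator norm at most
$k^{-1/2}$. The noncommutative Khintchine inequality \cite{LP} then gives
\[
(\EE\|\Xi\|_{S_q}^2)^{1/2}\le
C\bigl(\|(\EE\,\Xi\Xi^*)^{1/2}\|_{S_q}+\|(\EE\,\Xi^*\Xi)^{1/2}\|_{S_q}\bigr)
\le Ck^{-\frac12(\frac12-\frac1q)}.
\]
Since $q>2$, and $D$ and $\la$ do not depend on $k$, we can make
$\EE\|G_2\|_X^2$ as small as we wish by taking first $k$ and then $R$ large. In
particular $\EE\|\bar U(0)\|^2\le C$.

\emph{Step 4: the lower bound.}
By Kronecker's theorem there is a finite set $\cT_0\subseteq[0,\infty)$ such that
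for each $z\in\CC^k$ some $u\in\cT_0$ satisfies
$\Re(e^{i\theta_lu}z_l)\ge\frac12|z_l|$ for all $l$. Put $\cT=\cT_0/R$. Then
\[
\EE\max_{t\in\cT}\ip{O_tG_1}{x^*}\ge
\frac{e^{-1/2}}{2\sqrt{hk}}\sum_{l=1}^k\EE|\zeta_l|\ge3c
\]
for a universal $c>0$. Fix $k$ such that $\EE\|G_2\|^2_X\le c^2$ for all large
$R$. The space $X$ does not depend on $R$, so $\EE\|U(t)\|^2\le C_Xt$ uniformly
in $R$. Consequently
$\EE\max_{t\in\cT}\|\bar U(t)-O_t\bar U(0)\|\to0$ as $R\to\infty$. For large $R$
this expectation is at most $c$ and $\cT\subseteq[0,h]$, which proves the lemma.
\end{proof}

The blocks will be run on widely separated time scales, as in the construction
of semigroups from Schauder decompositions by Baillon and Cl\'ement \cite{BC}.

\begin{proof}[Proof of Theorem \ref{thm:neg}]
(a): Start with $h_1=\frac12$. Given $h_j$, let $X_j,S_j,x_j,x_j^*,\cT_j$ be
obtained from Lemma~\ref{lem:block} for $h=h_j$ and $q=2+2/j$. Let $\bar U_j$ be
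the corresponding stationary process. It has continuous paths, as $X_j$ is
finite-dimensional. Choose $h_{j+1}\le h_j/2$ so small that
\begin{gather}
\|S_j(t)-I\|\le2^{-j}\quad\text{for }0\le t\le h_{j+1},\label{eq:c1}\\
\EE\sup\bigl\{\|\bar U_j(t)-\bar U_j(s)\|:\ s,t\in[0,1],\
|t-s|\le2h_{j+1}\bigr\}\le2^{-j},\label{eq:c2}\\
h_{j+1}\,\#\cT_1\cdots\#\cT_j\le2^{-j-1}.\label{eq:c3}
\end{gather}
Let $E$ be the space of all sequences $y=(y_j)_{j\ge1}$ with $y_j\in X_j$ and
\[
\|y\|=\Bigl(\sum_j\|y_j\|^2\Bigr)^{1/2}+\sum_j|\ip{y_j}{x_j^*}|<\infty.
\]
It is a closed subspace of $(\bigoplus_jX_j)_{\ell^2}\oplus\ell^1$. For each
$q>2$ we have $\sup_jC_q(X_j)<\infty$, so $E$ has cotype $q$.

Put $S(t)y=(S_j(t)y_j)_j$. This does not increase the first part of the norm. If
$h_{j+1}<t\le h_j$, then by \eqref{eq:c1},
\[
\sum_i|\ip{S_i(t)y_i}{x_i^*}|\le
\sum_{i<j}\bigl(|\ip{y_i}{x_i^*}|+2^{-i}\|y_i\|\bigr)
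+\sum_{i\ge j}e^{-t/h_i}\|y_i\|\le C\|y\|.
\]
For $t>h_1$ the same estimate holds with $j=1$. The finitely supported sequences
are dense in $E$, so $S$ is a bounded strongly continuous semigroup.

Let $x=(x_j/j)_j$, which belongs to $E$ because $\|x_j\|\le2h_j$. We have
\begin{equation}\label{eq:var}
\EE\|\bar U_j(0)\|^2\le C,\qquad
\EE\ip{\bar U_j(0)}{x_j^*}^2\le2h_j^3\le h_j^2.
\end{equation}
Hence the series $\sum_j\bar U_j(0)/j$ converges in $L^2(\Omega;E)$. This means
that $S(\cdot)x$ is $\ga$-radonifying on $(0,\infty)$. So $U$ and $\bar U$ exist,
and $\bar U=(\bar U_j/j)_j$.

Define random times by $t_0=0$ and $t_j=t_{j-1}+u_j$, where $u_j\in\cT_j$
maximizes $\ip{\bar U_j(t_{j-1}+u)}{x_j^*}$. They take their values in a
countable set $\mathcal D\subseteq[0,1]$. For fixed $t$, the random variable
\[
M_j(t)=\max_{u\in\cT_j}\ip{\bar U_j(t+u)}{x_j^*}
\]
has mean at least $c$, by stationarity. Its standard deviation is at most $h_j$,
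by \eqref{eq:var} and the Gaussian Poincar\'e inequality. Since $t_{j-1}$ takes
at most $\#\cT_1\cdots\#\cT_{j-1}$ values, \eqref{eq:c3} gives
$\EE M_j(t_{j-1})\ge c-2^{-j}$. For $J\ge j$ we have $0\le t_J-t_j\le2h_{j+1}$.
Therefore, by \eqref{eq:c2},
\begin{equation}\label{eq:lower}
\EE\ip{\bar U_j(t_J)}{x_j^*}\ge c-2^{1-j},\qquad 1\le j\le J.
\end{equation}
It follows that
\[
\EE\|\bar U(t_J)\|\ge\sum_{j=1}^J\frac{c-2^{1-j}}{j}\longrightarrow\infty
\quad\text{as }J\to\infty.
\]
As $S$ is bounded, we conclude that $\EE\sup_{t\in\mathcal D}\|U(t)\|=\infty$. A
measurable seminorm of a Gaussian process is either integrable or almost surely
infinite. Hence $\sup_{t\in\mathcal D}\|U(t)\|=\infty$ almost surely.

\smallskip
(b): Restrict the example in (a) to the coordinates $i\le j\le J$. The restricted
semigroup has norm at most $Ce^{-t/h_i}$. Using \eqref{eq:var} and
\eqref{eq:lower} we obtain the following statement, with $C$ independent of $n$
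and $\delta$.

\begin{itemize}
\item[($*$)] For all $n\ge1$ and $\delta>0$ there are a finite-dimensional space
$Y$, a semigroup $T$ on $Y$ with $\|T(t)\|\le Ce^{-t/\delta}$, and a vector
$y\in Y$ whose associated solution $U^y$ satisfies
\[
\|y\|+(\EE\|U^y(1)\|^2)^{1/2}\le C,\qquad\EE\sup_{0\le t\le1}\|U^y(t)\|\ge n.
\]
\end{itemize}

We claim that one can take $Y=\ell^\infty_N$ in ($*$). Passing to the norm
$\sup_te^{t/\delta}\|T(t)\cdot\|$, we may assume that
$\|T(t)\|\le e^{-t/\delta}$. The operators $\la(T(1/\la)-I)$ converge to the
generator of $T$. For sufficiently large $\la\ge1/\delta$, the semigroup they
generate therefore satisfies the two displayed estimates, up to a factor $2$. Fix
such a $\la$. Embed $Y$ into some $\ell^\infty_N$ with distortion so close to one
that $T(1/\la)$ has norm at most $e^{-1/(2\la\delta)}$ on the image. By the
Hahn--Banach theorem it extends to an operator $\Theta$ on $\ell^\infty_N$ with
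the same norm. Then $\|e^{t\la(\Theta-I)}\|\le e^{-t/(3\delta)}$. Since $n$ and
$\delta$ were arbitrary, the claim follows.

Now let $E$ have a Schauder basis and fail finite cotype. By the Maurey--Pisier
theorem, the linear span of each tail of the basis contains a $2$-isomorphic copy
of every $\ell^\infty_N$. Start with $\delta_1=1$ and proceed inductively. Given
$\delta_n$, apply ($*$) with $n$ and $\delta_n$ to obtain a semigroup on some
$\ell^\infty_N$. Choose the next block of consecutive basis vectors so long that
its span $E_n$ contains a $2$-isomorphic copy of this space. The copy is the range
of a projection on $E_n$ of norm at most $2$. Transfer the semigroup to the copy
and let it act as $e^{-t/\delta_n}$ on the kernel of the projection. This defines
a semigroup $T_n$ on $E_n$ with $\|T_n(t)\|\le Ce^{-t/\delta_n}$. Finally choose
$\delta_{n+1}\le\delta_n/2$ such that $\|T_n(t)-I\|\le2^{-n}$ for
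$t\le\delta_{n+1}$.

Let $\Pi_n$ be the basis projection onto $E_n$ and put
$S(t)=\sum_nT_n(t)\Pi_n$. For $\delta_{j+1}<t\le\delta_j$, and with $j=1$ also
for $t>\delta_1$,
\[
\Bigl\|S(t)-\sum_{n<j}\Pi_n\Bigr\|\le
C\sum_{n<j}2^{-n}+C\sum_{n\ge j}e^{-t/\delta_n}\le C.
\]
Thus $S$ is a bounded strongly continuous semigroup on $E$.

The vectors $x\in E$ for which a solution $U^x$ exists form a Banach space under
the norm $\|x\|+\|S(\cdot)x\|_{\ga(0,1;\RR,E)}$. On this space
\[
x\mapsto\EE\sup_{t\in[0,1]\cap\mathbb Q}\|U^x(t)\|
\]
is a supremum of continuous seminorms. By ($*$) it is unbounded on a bounded set.
By the uniform boundedness principle it is infinite for some $x$, and as in (a),
the supremum is then infinite almost surely.
\end{proof}

\end{document}
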